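\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\bb}[1]{\mathbb{#1}}

\title{Treewidth of grid partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partition a triangulated $d$-dimensional grid of side $n$ into $m<d$ parts. We determine, up to factors depending only on $d$,
which bounds on the tree-widths of the parts can be met simultaneously. In particular, some part has tree-width $\Omega(n^{d-m})$,
and for two parts in dimension three, the product of the two bounds must be $\Omega(n^2)$.
We also show that the tree-widths of $d-1$ parts sum to at least $n$. In dimension three this gives a part of tree-width
at least $\lceil n/2\rceil$, and this value is attained for a suitable triangulation.
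\end{abstract}

Let $Q_n^d$ be the graph on $\{0,\ldots,n-1\}^d$ in which distinct vertices $u$ and $v$ are adjacent if $u-v$ or $v-u$ belongs to $\{0,1\}^d$.
By the HEX lemma~\cite{gale}, every $d$-coloring of $Q_n^d$ has a monochromatic component with at least $n$ vertices.
With fewer colors, one expects a monochromatic subgraph of higher dimension.
Berger, Dvo\v{r}\'ak and Norin~\cite{bdn} confirmed this for $2$-colorings of $Q_n^3$, showing that some color class has tree-width tending to
infinity with $n$. Their proof gives the bound $\Omega(\log n/\log\log n)$.

A linear bound follows from later work of Liu, Norin and Wood~\cite[Theorem 4.29]{lnw}. They proved that any two tree decompositions of a triangulated
$n\times n\times n$ grid have a pair of bags sharing $\Omega(n)$ vertices. To apply this to a coloring, decompose each color class and add the other class
to all the bags. We solve the problem, up to constant factors, in every dimension, for every number of colors, and with a separate bound for each color.

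A \emph{triangulated grid} of dimension $d\ge 2$ and side $n\ge 2$ is the graph of a triangulation of the cube $I=[0,n-1]^d$ whose vertices are the integer points of $I$
and each of whose simplices lies in a unit cube of the integer lattice. The graph $Q_n^d$ is an example.
For a set $A$ of vertices, $\tw(A)$ denotes the tree-width of the subgraph induced by $A$. Parts of a partition may be empty, and $\tw(\emptyset)=-1$.
Constants in asymptotic notation depend only on $d$.

\begin{theorem}\label{thm-main}
Let $G$ be a triangulated grid of dimension $d$ and side $n$, let $1\le m<d$, let $t_1\ge\ldots\ge t_m\ge t_{m+1}=1$ be integers, and let
$$L=\prod_{k=1}^m\left(\frac{t_k}{t_{k+1}}\right)^{1/(d-k)}.$$
\begin{itemize}
\item[\rm(a)] If $V(G)$ has a partition $A_1,\ldots,A_m$ with $\tw(A_i)<t_i$ for all $i$, then $n=O(L)$.
\item[\rm(b)] If $n\le L$, then $V(G)$ has a partition $A_1,\ldots,A_m$ with $\tw(A_i)=O(t_i)$ for all $i$.
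\end{itemize}
\end{theorem}

The two statements match, since multiplying $t_1,\ldots,t_m$ by $\lambda$ multiplies $L$ by $\lambda^{1/(d-m)}$.
For equal bounds we obtain the following.

\begin{corollary}\label{cor-equal}
If a triangulated grid of dimension $d$ and side $n$ is partitioned into $m<d$ parts, then some part has tree-width $\Omega(n^{d-m})$.
This order of magnitude is optimal for every such grid.
\end{corollary}

Theorem~\ref{thm-main} strengthens the linear bound already for $d=3$ and $m=2$. Here $L=\sqrt{t_1t_2}$, so every partition into two non-empty parts satisfies
$$(\tw(A_1)+1)(\tw(A_2)+1)=\Omega(n^2),$$
and the whole trade-off is attained. For instance, deleting a set of bounded tree-width from $Q^3_n$ decreases its tree-width only by a constant factor.

Corollary~\ref{cor-equal} shows that exactly $d$ colors are needed to color the graphs $Q_n^d$ with classes of bounded tree-width, as the coloring by
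$x_1+\ldots+x_{d-1}$ modulo $d$ has only paths as monochromatic components. It is the counterpart for tree-width of the theorem that an $m$-coloring of a grid with diagonals has a
monochromatic component of size $\Omega(n^{d-m+1})$. That theorem is due to Matou\v{s}ek and P\v{r}\'{\i}v\v{e}tiv\'{y}~\cite{mp} for $m=2$,
and to Karasev~\cite{karasev} and Matdinov~\cite{matdinov} in general.

For $d-1$ parts, we have an inequality with no unspecified constants.

\begin{theorem}\label{thm-sum}
Every partition $A_1,\ldots,A_{d-1}$ of a triangulated grid of dimension $d$ and side $n$ satisfies
$\tw(A_1)+\ldots+\tw(A_{d-1})\ge n$.
\end{theorem}

For $d=3$ this is only a refinement of the linear bound from~\cite{lnw}, but the resulting value $\lceil n/2\rceil$ turns out to be exact.
Note that coloring parallel layers alternately gives tree-width at least $n$.

\begin{theorem}\label{thm-examples}
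Let $n\ge 2$.
\begin{itemize}
\item[\rm(a)] Some triangulated grid of dimension $3$ and side $n$ can be partitioned into two parts of tree-width at most $\lceil n/2\rceil$.
\item[\rm(b)] The graph $Q_n^3$ can be partitioned into two parts of tree-width at most $2n/3+O(1)$.
\end{itemize}
\end{theorem}

For the particular triangulation $Q_n^3$, we have not been able to close the gap between the constants $1/2$ and $2/3$.

The main tool in~\cite{bdn} is that a set separating two opposite sides of $Q_n^3$ has tree-width at least $n/\sqrt{18}-1$.
We find the exact bound here as well. It is attained by a single layer, and for $d=3$ it equals $n$.

\begin{theorem}\label{thm-sep}
If $X\subseteq V(Q_n^d)$ meets all paths between the sides $x_d=0$ and $x_d=n-1$, then $\tw(X)\ge\tw(Q_n^{d-1})$.
\end{theorem}

Let us outline the proofs of the lower bounds. Following Liu, Norin and Wood~\cite{lnw}, we work with the product of the trees of the decompositions and use
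its contractibility. A point $y$ of the product selects one bag of each color. A fixed point argument shows that no point of the cube can depend continuously
on $y$ and always avoid the selected bags. When the bags are too small, we construct such a point. For Theorem~\ref{thm-main}, we introduce the colors one at a time,
starting with the one that has the largest bags. Each time we perturb the point at random, on a smaller scale, so that it moves to a place where the bags
introduced so far are sparse. For Theorem~\ref{thm-sum}, we use instead a higher-dimensional version of the standard bramble in the planar grid.

Section~\ref{sec-fixed} contains the fixed point argument, and Section~\ref{sec-sep} the proof of Theorem~\ref{thm-sep}.
We prove Theorem~\ref{thm-main} in Section~\ref{sec-main}, and Theorems~\ref{thm-sum} and~\ref{thm-examples} in Section~\ref{sec-exact}.

\section{Tree decompositions and fixed points}\label{sec-fixed}

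We use three standard topological facts; see~\cite{bjorner}. Connectivity of spaces is meant in the homotopical sense, and $(-1)$-connected means non-empty.
\begin{itemize}
\item A continuous map of a finite contractible complex, such as a product of finite trees, to itself has a fixed point.
\item The join of $k$ non-empty finite sets is $(k-2)$-connected.
\item (Carrier lemma.) Assign to each cell $c$ of a finite polyhedral complex a $(\dim c-1)$-connected subspace $W(c)$ of a fixed space, so that
$W(c')\subseteq W(c)$ whenever $c'$ is a face of $c$. Then some continuous map of the complex sends each closed cell $c$ into $W(c)$.
\end{itemize}

Let $(T,\beta)$ be a tree decomposition, where $\beta(u)$ denotes the bag at a node $u$. We view $T$ as a topological space, and for an interior point $y$
of an edge $uv$ we set $\beta(y)=\beta(u)\cap\beta(v)$. Every clique is contained in a bag, and so the points $y$ such that $\beta(y)$ contains a given clique
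form a non-empty subtree.

Let $G$ be a triangulated grid. For $x\in I$, let $\sigma(x)$ be the vertex set of the smallest simplex containing $x$, and let $\tau(x)\subseteq\sigma(x)$
consist of the vertices at which the barycentric coordinate of $x$ is largest. If $x$ lies in a face of a unit cube of the lattice, then so does $\sigma(x)$.

\begin{lemma}\label{lem-map}
For every $A\subseteq V(G)$ and every tree decomposition $(T,\beta)$ of $G[A]$, there is a continuous map $f:I\to T$ such that
$\tau(x)\cap A\subseteq\beta(f(x))$ for all $x\in I$.
\end{lemma}
\begin{proof}
A simplex $c$ of the barycentric subdivision of the triangulation corresponds to a chain $\tau_0\subset\ldots\subset\tau_k$ of simplices, and
$\tau(x)=\tau_0$ in the relative interior of $c$. Let $W(c)=\{y\in T:\tau_0\cap A\subseteq\beta(y)\}$. This is a non-empty subtree.
Passing to a face of $c$ can only enlarge $\tau_0$, so the carrier lemma applies.
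\end{proof}

\begin{lemma}\label{lem-catch}
Let $A_1,\ldots,A_m$ be a partition of $V(G)$ and let $(T_i,\beta_i)$ be a tree decomposition of $G[A_i]$. For every continuous map
$\psi:T_1\times\ldots\times T_m\to I$, there is a point $y=(y_1,\ldots,y_m)$ such that $\sigma(\psi(y))$ meets $\beta_1(y_1)\cup\ldots\cup\beta_m(y_m)$.
\end{lemma}
\begin{proof}
Let $f_i:I\to T_i$ be given by Lemma~\ref{lem-map}, and let $y$ be a fixed point of $(f_1,\ldots,f_m)\circ\psi$.
A vertex of $\tau(\psi(y))$ belongs to some $A_i$, and hence to $\beta_i(f_i(\psi(y)))=\beta_i(y_i)$.
\end{proof}

\section{Treewidth of separators}\label{sec-sep}

A \emph{bramble} in a graph $H$ is a family of non-empty vertex sets such that the union of any two of them, equal or not, induces a connected subgraph.
Seymour and Thomas~\cite{st} proved that $H$ has a bramble such that every set of at most $\tw(H)$ vertices is disjoint from one of its members.

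\begin{proof}[Proof of Theorem~\ref{thm-sep}]
Let $H=Q_n^{d-1}$, and let $\pi$ be the projection forgetting the last coordinate. It is a simplicial map between the two triangulations, so
$\pi(\sigma(x))=\sigma(\pi(x))$. Suppose that $Q_n^d[X]$ has a tree decomposition $(T,\beta)$ with bags of size at most $\tw(H)$.

For each node $u$, choose a member $M_u$ of the above bramble disjoint from $\pi(\beta(u))$. Map $u$ to a vertex of $M_u$, and map each edge $uv$ to a path
in $H[M_u\cup M_v]$ between the images of its ends. We obtain a continuous map $\psi:T\to[0,n-1]^{d-1}$ such that
\begin{equation}\label{eq-avoid}
\sigma(\psi(y))\cap\pi(\beta(y))=\emptyset\quad\text{for all $y\in T$.}
\end{equation}

Let $h$ be $0$ on $X$, $-1$ on the vertices reachable from the side $x_d=0$ in $Q_n^d-X$, and $1$ on the other vertices. Extend $h$ affinely over each simplex.
Then $h\le 0$ on the side $x_d=0$ and $h\ge 0$ on the opposite side. No simplex has vertices of both signs, so $h(x)=0$ implies $\sigma(x)\subseteq X$.

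Let $f$ be given by Lemma~\ref{lem-map} for $A=X$. For $(y,s)\in T\times[0,n-1]$, write $x=(\psi(y),s)$, and map $(y,s)$ to $(f(x),s')$, where $s'$ is the
point of $[0,n-1]$ nearest to $s-h(x)$. At a fixed point of this map we have $f(x)=y$, and the signs of $h$ on the two sides force $h(x)=0$.
Thus $\tau(x)\subseteq\beta(y)$, contradicting~(\ref{eq-avoid}).
\end{proof}

\section{Partitions of a cube into $m$ parts}\label{sec-main}

In this section, distances are measured in the maximum norm, and $B(x,r)$ is the closed ball of radius $r$ around $x$.
A random $k$-dimensional simplex of size $R$ passes within distance $r$ of a given point with probability $O((r/R)^{d-k})$.
Averaging of this kind is familiar from the Federer--Fleming deformation theorem. We combine it with the Lov\'asz Local Lemma~\cite{el}: if each of finitely many
events has probability at most $1/(4\Delta)$, where $\Delta\ge1$, and is mutually independent of all but at most $\Delta$ of the others, then with positive probability none of them occurs.

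\begin{lemma}\label{lem-perturb}
There is a constant $C=C(d)\ge1$ with the following property. Let $Y$ be a product of $k\le d$ finite trees of maximum degree at most three.
For $y\in Y$, let $Z(y)\subset\bb{R}^d$ be a finite set depending only on the open cell containing $y$. Let $0<r\le R$ and $\mu>0$, and let
$\psi:Y\to\bb{R}^d$ be a continuous map with $|Z(y)\cap B(\psi(y),R)|\le\mu$ for all $y$.
Then there is a continuous map $\psi':Y\to\bb{R}^d$ such that for all $y$,
$$B(\psi'(y),r)\subseteq B(\psi(y),R)\quad\text{and}\quad |Z(y)\cap B(\psi'(y),r)|\le C\mu(r/R)^{d-k}.$$
\end{lemma}
\begin{proof}
If $r>R/2$, then $\psi'=\psi$ works provided that $C\ge 2^d$. Suppose that $r\le R/2$.
Subdivide the trees so that the image under $\psi$ of each closed cell of $Y$ has diameter at most $R/8$, and triangulate $Y$ by barycentric subdivision.
Since the trees have bounded degree, each simplex shares a vertex with $O(1)$ others. On the relative interior of a simplex $c$, the function $Z$ has a constant value $Z_c$.

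For each vertex $v$ of this triangulation, choose $\psi'(v)$ uniformly and independently in $B(\psi(v),R/8)$, and extend $\psi'$ affinely over the simplices.
If $y$ lies in a closed simplex $c$, then by convexity $\psi'(c)\subseteq B(\psi(y),R/4)$. This gives the first conclusion.

Fix a simplex $c$ and a point $p\in\bb{R}^d$. As $\dim c\le k$, there is a set $N$ of $O((R/r)^k)$ points of $c$ such that each point of $c$ differs from a point of $N$
by at most $r/R$ in the $\ell_1$-norm of barycentric coordinates. If $\psi'(c)$ meets $B(p,r)$, then $\psi'(w)\in B(p,2r)$ for some $w\in N$.
Each $w\in N$ has barycentric coordinate at least $1/(k+1)$ at some vertex $v$. Once the images of the other vertices are fixed, the event $\psi'(w)\in B(p,2r)$
confines $\psi'(v)$ to a ball of radius $2(k+1)r$, so it has probability $O((r/R)^d)$. Hence $\psi'(c)$ meets $B(p,r)$ with probability $O((r/R)^{d-k})$.

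Let $X_c$ be the number of points of $Z_c$ within distance $r$ of $\psi'(c)$. Fix $y$ in the relative interior of $c$. Only the at most $\mu$ points of $Z_c\cap B(\psi(y),R)$
can contribute to $X_c$, so its expectation is $O(\mu(r/R)^{d-k})$. By Markov's inequality, the event $X_c>C\mu(r/R)^{d-k}$ has probability $O(1/C)$.
It is determined by the choices at the vertices of $c$. If $C$ is large enough, then the Local Lemma gives a choice avoiding all these events, and the second conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
Let $(T_i,\beta_i)$ be a tree decomposition of $G[A_i]$ with bags of size at most $t_i$. By splitting nodes, we can assume that $T_i$ has maximum degree at most three.
Let $Y_k=T_1\times\ldots\times T_k$, where $Y_0$ is a point, and for $y\in Y_k$ let $Z_k(y)=\bigcup_{i\le k}\beta_i(y_i)$. Define
$$R_1=\frac{n-1}{2},\qquad R_{k+1}=R_k\left(\frac{t_{k+1}}{t_k}\right)^{1/(d-k)}\quad\text{for $1\le k\le m$}.$$
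We claim that for $0\le k\le m$ there is a continuous map $\psi_k:Y_k\to I$ such that for all $y$,
\begin{equation}\label{eq-scale}
B(\psi_k(y),R_{k+1})\subseteq I\quad\text{and}\quad |Z_k(y)\cap B(\psi_k(y),R_{k+1})|\le (2C)^kt_{k+1}.
\end{equation}
For $k=0$, take the center of $I$. For $k\ge 1$, regard $\psi_{k-1}$ as a map on $Y_k$ that ignores the last coordinate.
The ball $B(\psi_{k-1}(y),R_k)$ contains at most $(2C)^{k-1}t_k+t_k\le 2(2C)^{k-1}t_k$ points of $Z_k(y)$.
Since $(R_{k+1}/R_k)^{d-k}=t_{k+1}/t_k$, Lemma~\ref{lem-perturb} with $R=R_k$ and $r=R_{k+1}$ gives~(\ref{eq-scale}).

Suppose that $R_{m+1}>C(2C)^m$. Apply Lemma~\ref{lem-perturb} once more, to $\psi_m$ with $R=R_{m+1}$ and $r=1$. We obtain $\psi:Y_m\to I$ such that
$$|Z_m(y)\cap B(\psi(y),1)|\le C(2C)^m/R_{m+1}^{d-m}<1$$
for all $y$. As $\sigma(x)\subseteq B(x,1)$, this contradicts Lemma~\ref{lem-catch}. Therefore $(n-1)/(2L)=R_{m+1}\le C(2C)^m$, and $n=O(L)$.
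\end{proof}

For the converse, we work in the graph $D_n$ on $\{0,\ldots,n-1\}^d$ in which any two vertices at distance one are adjacent. It contains every triangulated grid of side $n$.
The following lemma refines a partition. It will be applied with one part empty, which then serves as a new color.

\begin{lemma}\label{lem-refine}
Let $1\le k<d$ and $n,\ell\ge1$ be integers. For every partition $A_1,\ldots,A_k$ of $V(D_n)$, there is a partition $A'_1,\ldots,A'_k$ of $V(D_{\ell n})$ such that
$$\tw(A'_i)+2=O\bigl(\ell^{d-k}(\tw(A_i)+2)\bigr)\quad\text{for all $i$.}$$
\end{lemma}
\begin{proof}
For $x\in V(D_{\ell n})$, let $\pi(x)=(\lfloor x_1/\ell\rfloor,\ldots,\lfloor x_d/\ell\rfloor)$. Let $\delta_1(x)\le\ldots\le\delta_d(x)$ be the distances
of the coordinates of $x$ from $\ell\bb{Z}$, in sorted order. Each $\delta_j$ changes by at most one along an edge.
Let $S=\{x:\delta_k(x)\le k\}$. For every $v\in V(D_n)$,
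\begin{equation}\label{eq-fiber}
|S\cap\pi^{-1}(v)|\le\binom{d}{k}(2k+1)^k\ell^{d-k}.
\end{equation}
Put $x\in S$ into $A'_i$ if $\pi(x)\in A_i$. Put $x\notin S$ into $A'_i$ for the least $i\in\{1,\ldots,k\}$ that is congruent modulo $k$ to none of
$\delta_1(x),\ldots,\delta_{k-1}(x)$.

Let $M$ be the vertex set of a component of the subgraph induced by $A'_i\setminus S$. For $x\in M$, none of $\delta_1(x),\ldots,\delta_d(x)$ equals $i$, and
$\ell/2\ge\delta_k(x)>i$. Hence no coordinate of $x$ is congruent to $i$ modulo $\ell$. On $M$, each coordinate therefore stays strictly between two consecutive integers
of this residue class. On $M$ together with its neighbors, it stays in a set of $\ell+1$ consecutive integers. It follows that $\pi$ maps the neighbors of $M$ to a clique of $D_n$.

For $j<k$, the function $\delta_j$ avoids a residue class modulo $k$ on $M$, so it takes fewer than $k$ values there. Thus each point of $M$ has $k-1$ coordinates
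in a fixed set of $O(1)$ integers. Consequently, $M$ is covered by $O(1)$ axis-parallel boxes of dimension $d-k+1$ and side at most $\ell$, and it has $O(\ell^{d-k})$ points
with any given sum of coordinates. This sum changes by at most $d$ along an edge. Taking the points with $d+1$ consecutive sums as bags shows that $\tw(M)=O(\ell^{d-k})$.

Take an optimal tree decomposition of $D_n[A_i]$ and replace each vertex $v$ by $S\cap\pi^{-1}(v)$. The result is a tree decomposition of the subgraph induced by $A'_i\cap S$.
For each $M$ as above, some bag contains all neighbors of $M$ in $A'_i\cap S$, because they project to a clique of $D_n[A_i]$.
Add this bag to every bag of the decomposition of $M$, and attach that decomposition to it. The bound now follows from~(\ref{eq-fiber}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(b)]
Start with $A_1=V(D_1)$. For $k=1,\ldots,m$, apply Lemma~\ref{lem-refine} with $\ell=\lceil(t_k/t_{k+1})^{1/(d-k)}\rceil$, first adding an empty part $A_k$ if $k\ge2$.
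We obtain a partition of $D_N$ for some $N\ge L\ge n$. Before step $i$ we have $\tw(A_i)+2\le2$, and each step $k\ge i$ multiplies this quantity by $O(t_k/t_{k+1})$.
So $\tw(A_i)=O(t_i)$ at the end, and it remains to restrict the partition to $G\subseteq D_N$.
\end{proof}

\section{Partitions of a cube into $d-1$ parts}\label{sec-exact}

\begin{proof}[Proof of Theorem~\ref{thm-sum}]
Let $G$ be the grid and let $U=\{0,\ldots,n-2\}^d$. For $1\le j\le d$, define
\begin{align*}
S_{j,a}&=\{v\in U:v_j=a\}\qquad\text{for $0\le a\le n-2$},\\
S_{j,n-1}&=\{v\in V(G):v_j=n-1\text{ and }v_i\le n-2\text{ for all }i<j\}.
\end{align*}
A set $Z$ \emph{blocks} the direction $j$ if it meets all of $S_{j,0},\ldots,S_{j,n-1}$. The sets $U,S_{1,n-1},\ldots,S_{d,n-1}$ are pairwise disjoint, so
\begin{equation}\label{eq-block}
\text{a set blocking $r\ge1$ directions has at least $n-1+r$ elements.}
\end{equation}

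Let $J$ be the simplicial complex whose simplices are the sets of pairs $(j,a)$ with distinct first entries. For a simplex $\alpha$ of $J$, let
$U_\alpha=\bigcup_{(j,a)\in\alpha}S_{j,a}$, and let $W(\alpha)$ be the union of the faces of unit cubes, of all dimensions, with all vertices in $U_\alpha$.
We claim that $W(\alpha)$ is contractible. Choose $(j,a)\in\alpha$ with $a=n-1$ and $j$ minimum, or arbitrarily if $\alpha$ has no pair with $a=n-1$.
By the definition of the sets, moving a point of $U_\alpha$ in direction $j$ towards the hyperplane $x_j=a$, one step at a time, keeps it in $U_\alpha$ and brings it to $S_{j,a}$.
Hence $W(\alpha)$ deformation retracts onto the convex hull of $S_{j,a}$, which is a box. By the carrier lemma, there is a continuous map $\varphi:J\to I$ sending each simplex
$\alpha$ into $W(\alpha)$. In particular, $\sigma(\varphi(w))\subseteq U_\alpha$ for all points $w$ of $\alpha$.

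Suppose that $\sum_i\tw(A_i)\le n-1$. Choose optimal tree decompositions $(T_i,\beta_i)$ of the graphs $G[A_i]$ in which adjacent nodes have distinct bags.
Then $|\beta_i(y)|\le\tw(A_i)$ at interior points of edges. For a cell $c$ of $Y=T_1\times\ldots\times T_{d-1}$, let $Z_c$ be the value of $\bigcup_i\beta_i(y_i)$
on its relative interior. We have
$$|Z_c|\le\sum_i(\tw(A_i)+1)-\dim c\le (n-1)+(d-1-\dim c).$$
By~(\ref{eq-block}), at least $\dim c+1$ directions are not blocked by $Z_c$.

Let $J_c$ be the subcomplex of $J$ induced by the pairs $(j,a)$ with $S_{j,a}\cap Z_c=\emptyset$.
It is a join of at least $\dim c+1$ non-empty sets, so it is $(\dim c-1)$-connected. If $c'$ is a face of $c$, then $Z_{c'}\supseteq Z_c$ and $J_{c'}\subseteq J_c$.
The carrier lemma gives a map $\psi:Y\to J$ sending each cell $c$ into $J_c$. Then $\sigma(\varphi(\psi(y)))$ is disjoint from $Z_c$ for all $y\in c$,
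and $\varphi\circ\psi$ contradicts Lemma~\ref{lem-catch}.
\end{proof}

In the example attaining this bound, the two parts wind around the axis of the cube like a double spiral staircase.

\begin{proof}[Proof of Theorem~\ref{thm-examples}(a)]
We can assume that $n=2h$, since the odd case follows by passing to a subcube. Translate the grid so that the coordinates $x$ and $y$ take the values
$\pm\frac12,\ldots,\pm(h-\frac12)$. For $1\le r\le h$, the \emph{$r$-th ring} is the cycle of the planar grid on which $\max(|x|,|y|)=r-\frac12$.
Let $H$ be obtained from the planar grid by adding, in each unit square except for the central one, a diagonal joining two different rings.
Order $V(H)$ so that the quadrants come in the order southeast, northeast, southwest, northwest. Let $a<b<c<e$ be the vertices of the central square,
and write $p_z$ for the copy of $p\in V(H)$ at height $z$.

We triangulate the slab between heights $z$ and $z+1$ as follows. Over each triangular face $p<q<s$ of $H$, use the tetrahedra
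$$p_zq_zs_zs_{z+1},\qquad p_zq_zq_{z+1}s_{z+1},\qquad p_zp_{z+1}q_{z+1}s_{z+1}.$$
From the central cube, cut off the opposite corners $e_zb_zc_ze_{z+1}$ and $a_{z+1}b_{z+1}c_{z+1}a_z$, and split the remaining octahedron into four tetrahedra
around its diagonal $a_ze_{z+1}$. These pieces fit together, as the rectangle over each edge $pq$ of $H$ with $p<q$ gets the diagonal $p_zq_{z+1}$ from both sides,
and each horizontal central square gets the diagonal $b_zc_z$.

Color $p_z$ by the parity of $z+1$ if $p$ is in the northeast quadrant, and by the parity of $z$ otherwise. For convenience, let $z$ range over all integers.
None of the edges $p_zp_{z+1}$, $b_zc_z$ and $a_ze_{z+1}$ is monochromatic. All other edges have the form $p_zq_z$ or $p_zq_{z+1}$, where $pq\in E(H)$ and $p<q$.
Exactly one of these two is monochromatic. It is $p_zq_{z+1}$ precisely when $pq$ crosses the positive $x$-axis or the positive $y$-axis, and then the step from $p$ to $q$ is counterclockwise.
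So the monochromatic edges form a covering graph of $H$, in which a closed walk of $H$ with winding number $w$ around the origin lifts to a walk gaining height $2w$.

Each monochromatic component is therefore the lift of $H$ to the universal cover of the punctured plane. It consists of $h$ induced two-way infinite paths, the lifts of the rings,
with non-crossing edges between consecutive paths. Finite subgraphs of such a graph have path-width at most $h$. This is well known in graph drawing, and we recall the argument.

Restrict to finite subpaths $P_1,\ldots,P_h$, directed counterclockwise, and place a pointer $v_r$ at the start of each. Say that $r$ \emph{waits for} $r'=r\pm1$ if $v_r$ has a neighbor on
$P_{r'}$ beyond $v_{r'}$. Two indices cannot wait for each other, as edges do not cross. Starting from any pointer that is not at the end of its path and following this relation,
we thus reach a pointer that is not at the end and does not wait. Form a bag from its successor and the $h$ pointers, and advance it.
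A vertex is abandoned only after all its neighbors have appeared, so repeating this step gives a path decomposition of width at most $h$.
\end{proof}

In the last construction, we repeatedly use the following decomposition. Suppose that the vertices of a graph are split into \emph{lines} $\ell_1,\ldots,\ell_s$ and are given integer
\emph{positions}, so that adjacent vertices lie on equal or consecutive lines and their positions differ by at most one. For each $i$ and $j$, form a bag from the vertices of $\ell_{i+1}$
at positions at most $j$ and the vertices of $\ell_i$ at positions at least $j-1$. In lexicographic order, these bags form a path decomposition from $\ell_1$ to $\ell_s$, which we call the \emph{sweep}.
In all our sweeps, each bag has at most one vertex per position, apart from $O(1)$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm-examples}(b)]
Assume that $n$ is large, let $q=\lfloor n/3\rfloor$ and $p=n-1-q$, and again let $z$ range over all integers. Consider the following red ($\bullet$) and blue ($\circ$) pattern on
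the points $(u,z)$ with $|u|\le3$, where two points are adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$.
$$\begin{array}{c|ccccccc}
z\bmod 4\ \backslash\ u&-3&-2&-1&0&1&2&3\\\hline
3&\bullet&\circ&\circ&\bullet&\circ&\bullet&\bullet\\
2&\circ&\circ&\circ&\bullet&\bullet&\circ&\circ\\
1&\bullet&\bullet&\circ&\circ&\bullet&\bullet&\bullet\\
0&\circ&\bullet&\bullet&\bullet&\circ&\circ&\circ
\end{array}$$
The red points induce a tree $F$. It consists of the \emph{spine} $\ldots,(0,0),(1,1),(1,2),(0,2),(0,3),(0,4),\ldots$ with pendant trees of bounded size.
Each blue component has at most seven points, exactly one of which has $|u|=3$.

Define two walls and a column by
\begin{gather*}
W=\{x<p-3,\ |y-q|\le3\},\qquad W'=\{|x-p|\le3,\ y>q+3\},\\
K=\{|x-p|\le3,\ |y-q|\le3\}.
\end{gather*}
The automorphism $\iota(x,y,z)=(n-1-y,n-1-x,1-z)$ exchanges $W$ and $W'$. Give $v=(x,y,z)\in W$ the color of $(y-q,z)$ in the pattern, and give $\iota(v)$ the opposite color.
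Color each remaining vertex red if $z$ is odd and blue otherwise. As $\iota$ exchanges the colors, it suffices to decompose the red subgraph.

The red vertices of $W$ form \emph{rows} parallel to the $x$-axis, indexed by the vertices of $F$. Take each row as a bag, and for each edge of $F$, join the two bags by the sweep between
the two rows. Here and below, the position of a vertex is its coordinate $x$. These bags have size at most $p+O(1)$.

A red component outside $W\cup K$ consists of either the rectangle $\{x<p-3,\ y>q+3\}$ or the L-shaped region $\{x>p+3\text{ or }y<q-3\}$ at an odd height, together with at most seven
vertices of $W'$ for each value of $y$. Its red neighbors in $W$ lie in a single row $R$. We decompose the component together with $R$, and attach the result to the bag $R$.
For a rectangle, use the sweep along the lines with constant $y$, starting from $R$. For an L-shaped component, use the lines with constant $x-y$. The line $x-y=p-q$ cuts the component into three pieces,
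whose sweeps we join at the bag formed by this line.
\begin{itemize}
\item In the piece with $x-y\ge p-q$, there are at most $2q+1$ positions.
\item In the piece with $x-y\le p-q$ and $y>q$, there are at most $q+4$ positions.
\item The piece with $x-y\le p-q$ and $y<q$ contains all neighbors of $R$ in the component. We sweep it with $x-y$ increasing, and keep each vertex of $R$ in the bags from the start until its neighbors have appeared.
At the line $x-y=i$, the sweep uses only positions $x\le q+i$, while the retained vertices of $R$ satisfy $q+i-O(1)\le x<p$.
\end{itemize}
So all bags have size at most $2n/3+O(1)$.

It remains to add $K$. Each bag belongs to a vertex or an edge of the spine, or to a branch attached at a vertex of the spine. Label it by the height of that vertex, or of the lower end of that edge.
The bags with labels in a given interval form a subtree, and every vertex in a bag has height within some constant $c$ of its label.
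Adding to each bag the $O(1)$ red vertices of $K$ with height within $c+1$ of its label completes the decomposition.
\end{proof}

\end{document}
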